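\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\t{\mathcal{T}}
\def\z{\mathcal{Z}}
\def\w{\mathrm{w}}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\un{\underline}
\def\tr{\mathrm{tr}}
\def\dd{\mathrm{d}}
\def\bt{\mathbf{t}}
\def\bV{\mathbf{V}}
\def\bTh{\mathbf{\Theta}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\M{\mathbb{M}}
\def\bN{\overline{\mathbb{N}}}
\def\bP{\overline{\mathbb{P}}}

\title{Brownian disks and the positive cluster of a labeled tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Le Gall constructs the free Brownian disk from the positive excursion measure of the Brownian snake, with labels equal to distances from the boundary. We give a short proof of this theorem. We apply Schaeffer's construction to the positive cluster of the root in a labeled Galton--Watson tree. The result is a quadrangulation with a boundary, which is uniform given its size and its perimeter, and we pass to the limit in its contour exploration. The proof uses no peeling process and no disk with glued boundary, and the continuity of the metric up to the boundary requires no separate estimate.
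\end{abstract}

\section{Introduction}

Large random planar maps, equipped with a rescaled graph distance, converge to continuous random surfaces. For quadrangulations of the sphere, the limit is the Brownian map \cite{Uniq,Mie}. For quadrangulations with a boundary whose length is of the order of the square root of the number of faces, it is the Brownian disk of Bettinelli and Miermont \cite{Bet,BM}. Both limits are built from continuous labeled trees, where labels measure distances from a typical point. In \cite{Disks}, Le Gall found a second construction of the Brownian disk, in which labels measure distances from the boundary. It rests on the positive excursion measure of Abraham and Le Gall \cite{ALG}, and it connects the disks of \cite{BM} with those of Miller and Sheffield \cite{MS}. The purpose of the present work is to give a simpler proof that this construction yields the Brownian disk.

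Let us describe the construction. A snake trajectory is a continuous family $(W_s)_{0\leq s\leq\sigma}$ of finite real paths, with lifetimes $\zeta_s$ and endpoints $\wh W_s$, such that $\zeta_0=\zeta_\sigma=0$ and any two paths $W_s,W_{s'}$ agree up to time $\min_{[s,s']}\zeta$. The function $\zeta$ codes a compact $\mathbb{R}$-tree $\t_\zeta$. We write $p_\zeta:[0,\sigma]\to\t_\zeta$ for the projection, and we equip $\t_\zeta$ with the image of Lebesgue measure and with the labels $Z_{p_\zeta(s)}=\wh W_s$. View $[0,\sigma]$ as a circle. For $a,b\in\t_\zeta$, set
$$\check Z(a,b)=\max_I\,\min_{s\in I}\wh W_s,\qquad D^\circ(a,b)=Z_a+Z_b-2\check Z(a,b),$$
where $I$ ranges over the closed arcs whose endpoints project to $a$ and $b$. (In the notation of \cite{Disks}, $\check Z(a,b)$ is the larger of the minimal labels on the lexicographical intervals $[a,b]$ and $[b,a]$.) Then set
\begin{equation}\label{defD}
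D(a,b)=\inf\Big\{\sum_{i=1}^kD^\circ(a_{i-1},a_i):\ k\geq1,\ a_0,\ldots,a_k\in\t_\zeta,\ a_0=a,\ a_k=b\Big\}.
\end{equation}
When $Z_a>0$ and $Z_b>0$, define $\Delta(a,b)\in[0,\infty]$ by the same formula, but keep only the chains such that $\check Z(a_{i-1},a_i)>0$ for every $i$.

For $z>0$, let $\N^{*,z}_0$ be the positive excursion measure conditioned to have boundary size $z$ (see Section \ref{sec:pos}). Under this probability measure all labels are nonnegative, and we set $\partial\t_\zeta=\{a\in\t_\zeta:Z_a=0\}$.

\begin{theorem}[{\cite[Theorem 1]{Disks}}]\label{main}
Let $z>0$. Almost surely under $\N^{*,z}_0$, the function $\Delta$ extends to a continuous pseudo-metric on $\t_\zeta$. Let $(\Theta,\Delta)$ be the quotient metric space, let $\Pi:\t_\zeta\to\Theta$ be the projection, and let $\bV$ be the image under $\Pi$ of the volume measure of $\t_\zeta$. Then $(\Theta,\Delta,\bV)$ is a free Brownian disk with perimeter $z$. Its boundary is $\partial\Theta=\Pi(\partial\t_\zeta)$, and $\Delta(\Pi(a),\partial\Theta)=Z_a$ for every $a\in\t_\zeta$.
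\end{theorem}

The only earlier proof that we know is the original one \cite[Sections 5--9 and Appendix B]{Disks}. There, a quadrangulation with a boundary is obtained as the complement of a hull in a quadrangulation of the sphere. The perimeter of this hull is studied through the lazy peeling, a comparison with the infinite planar quadrangulation, and stable L\'evy processes. Sending the radius of the hull to zero identifies the Brownian disk with its boundary glued into one point. The continuous extension of $\Delta$ is proved separately, by a moment estimate on a reduced tree which involves Bessel processes, and the gluing is finally undone by a sampling argument.

We replace these steps by three observations.
\begin{enumerate}
\item Take a labeled Galton--Watson tree with a positive root label, erase the edges that have no positive endpoint, and keep the component of the root. Schaeffer's construction turns this component into a quadrangulation with a boundary, which is exactly uniform given its size and its perimeter. The corners labeled $0$ become every second corner of the boundary, \emph{in the same cyclic order}.
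\item The erased parts are independent forests, one in each corner labeled $0$. By Kolmogorov's inequality, the process counting these corners converges to the exit local time of the Brownian snake.
\item The exit local time and the boundary curve of the Brownian disk are continuous. Hence the contour explorations of the quadrangulations are asymptotically equicontinuous, even at the boundary. Any limit is a continuous map from the continuous tree onto the Brownian disk, and it pulls the metric of the disk back to $\Delta$.
\end{enumerate}
The last point gives the extension of $\Delta$, the law of $\Theta$ and the description of the boundary at once.

Apart from classical facts, we quote the convergence of quadrangulations to the Brownian map and to the Brownian disk, the fact that typical geodesics of the disk avoid its boundary \cite{BM}, and the basic formulas for the positive excursion measure \cite{ALG}. All of these are also inputs of \cite{Disks}. The one difference is that we quote the convergence to the disk in the form given by Gwynne and Miller \cite{GM}, which keeps track of the volume measure and of the boundary curve. These results predate \cite{Disks}, and we use no statement proved in that paper.

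Several ideas are nevertheless borrowed from \cite{Disks}. The passage from truncated snakes to the positive excursion measure by re-rooting, and the use of typical geodesics to go from local to global distances, come from its Sections 8 and 9. The operation of joining a new vertex to every second boundary corner appears in its Section 4.4, where it serves to glue the boundary. Here we compose it with Schaeffer's bijection. On the discrete side, Metz-Donnadieu \cite{MD} relates the components of a labeled tree above a level to the holes of a ball in the associated quadrangulation, and Aurillard and Mourichoux \cite{AM} study the first passage vertices of discrete snakes. Other constructions of the disk, with labels measuring distances from a point or from an arc of the boundary, are given in \cite{Repre,LGR}, and they build on \cite{Disks}. Another way of comparing the disks of \cite{BM} and \cite{MS} is announced in the introduction of \cite{Disks}; we have not seen that work.

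The paper is organized as follows. Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:cluster} contains the combinatorial part of the argument, and Section \ref{sec:length} deals with the exit local time. Theorem \ref{main} is proved in Section \ref{sec:ident}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Brownian snake truncated at $0$}\label{sec:snake}

We refer to \cite[Chapters IV and V]{Zurich} and \cite[Section 2]{ALG} for this subsection. Let $\N_r$ be the excursion measure of the Brownian snake from $r$, normalized by $\N_r(\sup\zeta>\ve)=1/(2\ve)$. For a finite path $\w$, let $\un\w$ be its minimum and let $\tau(\w)\in[0,\infty]$ be its hitting time of $0$.

Fix $r>0$. If $B$ is a Brownian motion started from $r$, the first moment formula reads
\begin{equation}\label{moment}
\N_r\Big(\int_0^\sigma\dd s\,G(W_s)\Big)=\int_0^\infty\dd t\,\E\big[G((B_u)_{0\leq u\leq t})\big].
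\end{equation}
The following properties hold $\N_r$ a.e.
\begin{enumerate}
\item[(P1)] For Lebesgue almost every $s$, either $\un W_s>0$, or $W_s$ takes negative values immediately after time $\tau(W_s)$.
\item[(P2)] For every $s$, if $\un W_s=0$ then $\wh W_s=0$.
\item[(P3)] Each point of $\t_\zeta$ has at most three preimages under $p_\zeta$.
\end{enumerate}
Indeed, (P1) follows from \eqref{moment}. If $\un W_s=0<\wh W_s$, choose $t<\zeta_s$ such that $W_s>0$ on $[t,\zeta_s]$. For all $s'$ close to $s$, the path $W_{s'}$ agrees with $W_s$ on $[0,t]$ and is positive afterwards. Then $\un W_{s'}=0$, which contradicts (P1). Finally, (P3) holds because the local minima of $\zeta$ are distinct.

The \emph{exit local time} is the continuous nondecreasing process given, $\N_r$ a.e., by
\begin{equation}\label{exitLT}
\ell(s)=\lim_{\ve\to0}A^\ve(s),\qquad A^\ve(s)=\frac1\ve\int_0^s\dd t\,\mathbf{1}_{\{\tau(W_t)<\zeta_t<\tau(W_t)+\ve\}}.
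\end{equation}
By monotonicity, the convergence is uniform in $s$. The exit measure is $\z_0=\ell(\sigma)$.

Set
$$U=\{s\in[0,\sigma]:\un W_s>0\},\qquad\t^+=p_\zeta(U).$$
Then $\t^+$ is the connected component of the root in $\{Z>0\}$. The \emph{truncation} $W^\tr$ is the snake trajectory obtained from $W$ by the time change which removes the times $s$ such that $\tau(W_s)<\zeta_s$. Its duration $\sigma^\tr$ is the Lebesgue measure of $U$. Its labeled tree is the closure $\t^\tr$ of $\t^+$ in $\t_\zeta$, its volume measure is the image of Lebesgue measure on $U$, and its labels vanish on $\t^\tr\setminus\t^+$.

An arc on which $\wh W>0$ and which has an endpoint in $U$ is contained in $U$, because its projection is connected. The time change identifies the arcs contained in $U$ with the arcs on which $\wh W^\tr>0$. Consequently, \emph{the functions $\Delta$ associated with $W$ and with $W^\tr$ coincide on $\t^+\times\t^+$.}

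\subsection{The positive excursion measure}\label{sec:pos}

The $\sigma$-finite measure $\N^*_0$ of \cite{ALG} is the limit as $r\downarrow0$ of $r^{-1}$ times the law of $W^\tr$ under $\N_r$. Under $\N^*_0$, the boundary size $\z^*_0$ is the a.e.\ limit of $\ve^{-2}\int_0^\sigma\dd s\,\mathbf{1}_{\{0<\wh W_s<\ve\}}$ along a suitable sequence $\ve\to0$. By \cite[Proposition 31]{ALG}, the pair $(\z^*_0,\sigma)$ has density
\begin{equation}\label{density}
g(z,v)=\frac{\sqrt3}{2\pi}\,z^{1/2}\,v^{-5/2}\,e^{-z^2/(2v)},\qquad z,v>0.
\end{equation}
The conditional laws $\N^{*,z}_0=\N^*_0(\cdot\mid\z^*_0=z)$ are defined for every $z>0$ by scaling \cite[Proposition 33]{ALG}. Precisely, multiplying labels by $\sqrt\lambda$, lifetimes by $\lambda$ and the time parameter by $\lambda^2$ maps $\N^{*,z}_0$ to $\N^{*,\lambda z}_0$.

Set $\bN=\int_0^\infty\dd r\,\N_r$. Let $G(z,\omega)$ be a nonnegative measurable function of $z>0$ and of a snake trajectory $\omega$ with minimal label $0$. Assume that $G$ is invariant under re-rooting of $\omega$, that is, under a rotation of the circle $[0,\sigma]$ which parametrizes the labeled tree. The \emph{re-rooting formula} states that
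\begin{equation}\label{reroot}
\N^*_0\big(\sigma\,G(\z^*_0,W)\big)=2\,\bN\big(\z_0\,G(\z_0,W^\tr)\,\mathbf{1}_{\{\z_0>0\}}\big).
\end{equation}
When $G$ does not depend on $z$, this is a special case of \cite[Theorem 28]{ALG}. The variable $z$ can be included because the approximation defining $\z^*_0$, when applied to $W^\tr$, converges in measure to $\z_0$ \cite[Lemma 14 and Section 6]{ALG}.

\subsection{Schaeffer's bijection and convergence to the Brownian map}\label{sec:map}

A \emph{labeled tree} is a rooted plane tree $\bt$ whose vertices carry integer labels $L(u)$ that differ by at most $1$ along each edge. We write $|\bt|$ for its number of edges and $|u|$ for the generation of a vertex $u$. The contour of $\bt$ orders its $2|\bt|$ corners cyclically. Labels and distances of corners are those of the incident vertices.

The \emph{successor} of a corner $c$ is the first corner after $c$ with label $L(c)-1$. If there is none, it is an extra vertex $\varpi$, with label $\min L-1$. Joining each corner to its successor by noncrossing arcs, and erasing the edges of $\bt$, gives a quadrangulation $Q(\bt)$ of the sphere. Its faces are in bijection with the edges of $\bt$. An edge with labels $(i,i)$ gives a face with labels $(i-1,i,i-1,i)$, and an edge with labels $(i,i+1)$ gives a face with labels $(i-1,i,i+1,i)$. For $N\geq1$, this is a bijection from the trees with $N$ edges, nonnegative labels and root label $0$ onto the rooted quadrangulations with $N$ faces, the root edge going from $\varpi$ to the root corner. See \cite[Section 3]{CS} or \cite[Section 5]{LGM}.

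Throughout the paper, $n$ is a scale parameter and
$$\kappa_n=\sqrt{3/(2n)}.$$
Let $u_0,\ldots,u_{2|\bt|}$ be the vertices of $\bt$ in contour order, let $u_i$ be the root for $i>2|\bt|$, and write $u(s)=u_{\lfloor n^2s\rfloor}$. Let $W^n$ be the snake trajectory with duration $\sigma_n=2|\bt|/n^2$ whose lifetime and endpoint at time $i/n^2$ are $|u_i|/n$ and $\kappa_nL(u_i)$, with linear interpolation. Its value at time $i/n^2$ records the rescaled labels of the ancestors of $u_i$. Let
$$D_n(s,t)=\kappa_n\,d_{Q(\bt)}(u(s),u(t)),$$
where $d_q$ denotes the graph distance of a map $q$. We also write $D(s,t)$ for $D(p_\zeta(s\wedge\sigma),p_\zeta(t\wedge\sigma))$. Convergence of functions always means uniform convergence, and convergence of snake trajectories includes that of their durations.

\begin{theorem}[\cite{Uniq,Mie}]\label{thm:map}
Let $2N_n/n^2\to v>0$. For a uniform labeled tree with $N_n$ edges and root label $0$, the pair $(W^n,D_n)$ converges in distribution to $(W,D)$ under $\N_0(\cdot\mid\sigma=v)$.
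\end{theorem}

The references use the contour and label functions in place of $W^n$, which is equivalent by \cite{MM}.

\subsection{Convergence to the Brownian disk}\label{sec:disk}

The Brownian disk $(\D,d,\mu)$ with perimeter $z>0$ and volume $v>0$ is a random compact measure metric space, homeomorphic to the closed unit disk \cite{Bet,BM}. We write $\partial\D$ for its boundary as a surface. By \cite[Lemmas 17 and 18]{BM}, it has a.s.\ the following property.
\begin{enumerate}
\item[(G)] $\mu\otimes\mu$-almost every pair of points is joined by a geodesic which does not meet $\partial\D$.
\end{enumerate}

Let $\M$ be the space of isometry classes of compact measure metric spaces with a distinguished nonempty closed subset. We equip it with the Gromov--Hausdorff--Prokhorov distance, modified to include the Hausdorff distance between the distinguished subsets. Let $\F_{z,v}$ be the law of $(\D,d,\mu,\partial\D)$ in $\M$. The \emph{free} Brownian disk with perimeter $z$ has law \cite[Section 1.5]{BM}
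\begin{equation}\label{free}
\F_z=\int_0^\infty\dd v\,\frac{z^3}{\sqrt{2\pi}}\,v^{-5/2}\,e^{-z^2/(2v)}\,\F_{z,v}.
\end{equation}
Multiplying distances by $\sqrt\lambda$ and volumes by $\lambda^2$ maps $\F_z$ to $\F_{\lambda z}$.

Let $\Q_{k,m}$ be the set of planar maps with $m$ edges, rooted at a corner of an outer face of degree $2k$, and whose other faces have degree $4$. There are then $(m-k)/2$ inner faces. The boundary $\partial q$ of $q\in\Q_{k,m}$ need not be simple. We rescale $q$ into a space $q^{(n)}$ as follows. Each edge has length $\kappa_n$ and puts mass $1/(2n^2)$ on each of its two ends. The space carries a loop, which starts from the root corner and follows the boundary at a speed of $2n$ edges per unit time.

We use the Gromov--Hausdorff--Prokhorov--uniform (GHPU) topology, which is Polish. A sequence converges in this topology if and only if its terms and its limit can be embedded isometrically in one compact metric space, in such a way that the sets converge for the Hausdorff distance, the measures converge weakly, and the curves converge uniformly \cite[Propositions 1.3 and 1.5]{GM}.

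\begin{theorem}[{\cite[Theorem 1]{BM}, \cite[Theorem 4.1]{GM}}]\label{thm:disk}
Let $q_n$ be uniform on $\Q_{k_n,m_n}$, where $k_n/n\to z>0$ and $m_n/n^2\to v>0$. Then $q_n^{(n)}$ converges in distribution, for the GHPU topology, to the Brownian disk with perimeter $z$ and volume $v$, equipped with its boundary curve $\beta$, which is a continuous loop with range $\partial\D$.
\end{theorem}

The references treat $v=1$, and the general case is obtained by scaling.

\section{Quadrangulations with a boundary and positive clusters}\label{sec:cluster}

\subsection{Schaeffer's bijection from the boundary}

We call a corner \emph{zero} or \emph{positive} according to its label. A labeled tree $\bt$ with at least one edge is \emph{admissible} if its minimal label is $0$ and none of its edges has labels $(0,0)$. In this case, we let $q(\bt)$ be the map obtained from $Q(\bt)$ by deleting $\varpi$ and the incident edges. It has the same vertices as $\bt$, and one edge for each positive corner of $\bt$.

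\begin{lemma}\label{bij}
For $k,m\geq1$, the mapping $\bt\mapsto q(\bt)$ is a bijection from the set of admissible trees with root label $0$, $k$ zero corners and $m$ positive corners onto $\Q_{k,m}$. Moreover, the following holds for every admissible tree $\bt$, with $q=q(\bt)$.
\begin{enumerate}
\item[\rm(i)] The zero corners of $\bt$, in contour order, correspond to every second corner of the outer face of $q$, in their order along the boundary.
\item[\rm(ii)] Every corner $c$ is within $d_q$-distance $L(c)$ of the first zero corner at or after $c$, and we have $L(c)-1\leq d_q(c,\partial q)\leq L(c)$.
\item[\rm(iii)] If the minimal label $j$ on the cyclic contour interval from $c$ to $c'$ is positive, then $d_q(c,c')\leq L(c)+L(c')-2j+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bt$ have minimal label $0$ and $k$ zero corners. Then $\varpi$ has degree $k$ and is the only vertex with label $-1$. By the description of the faces of $Q(\bt)$, the tree is admissible if and only if no face has two corners at $\varpi$. In that case, the $k$ faces around $\varpi$ are distinct and have labels $(-1,0,1,0)$. Deleting $\varpi$ merges them into one face of degree $2k$, whose labels alternate between $0$ and $1$. If the root label is $0$, we root this face at the corner where the root edge of $Q(\bt)$ ended.

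Conversely, given $q\in\Q_{k,m}$, place a vertex in its outer face and join it to every second corner, starting with the root corner. This gives a rooted quadrangulation of the sphere whose root vertex has degree $k$ and lies on $k$ distinct faces. The two operations are inverse to each other, so the first assertion follows from Schaeffer's bijection.

Property (i) holds because the arcs ending at $\varpi$ do not cross. The iterated successors of $c$ are the first corners after $c$ with labels $L(c)-1,L(c)-2,\ldots,0$. This gives the upper bounds in (ii). The lower bound holds because labels change by $1$ along the edges of $q$ and are at most $1$ on $\partial q$. In (iii), the iterated successors of $c$ and those of $c'$ both reach the first corner after $c'$ with label $j-1$.
\end{proof}

\subsection{The positive cluster of a Galton--Watson tree}

For $x\in\mathbb{Z}$, let $T$ be under $\P_x$ a Galton--Watson tree with offspring distribution $(2^{-j-1})_{j\geq0}$, root label $x$, and independent label increments uniform on $\{-1,0,1\}$. Thus $\P_x(T=\bt)=\frac12\,12^{-|\bt|}$ for every labeled tree $\bt$ with root label $x$. We set $\bP=\sum_{x\geq1}\P_x$.

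Suppose that $x\geq1$. Erase the edges of $T$ that have no endpoint with a positive label, and let $T^+$ be the component of the root. We call $T^+$ the \emph{positive cluster}. Its labels are nonnegative. Let $K$ and $M$ be its numbers of zero corners and of positive corners. If $K\geq1$, then $T^+$ is admissible, and we root $q(T^+)$ at one of the $K$ zero corners, chosen uniformly at random.

The tree $T$ is recovered from $T^+$ by grafting, in each zero corner, a finite sequence of labeled trees with root label $0$ or $-1$, each attached by one edge. Any choice of these $K$ forests gives a tree with the same positive cluster.

\begin{lemma}\label{cluster}
Let $x\geq1$.
\begin{enumerate}
\item[\rm(i)] Under $\P_x$ and given $T^+$, the $K$ forests are independent. Each one contains $j$ trees with probability $\frac23\,3^{-j}$, $j\geq0$, and these trees are independent with law $\frac12(\P_0+\P_{-1})$.
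\item[\rm(ii)] $\E_x[K]\leq4$.
\item[\rm(iii)] Let $k,m\geq1$ with $\Q_{k,m}\neq\varnothing$. The event $\{K=k,M=m\}$ has finite positive $\bP$-measure, and conditionally on this event $q(T^+)$ is uniform on $\Q_{k,m}$.
\item[\rm(iv)] If $K\geq1$, then $d_{Q(T)}(u,u')\leq d_{q(T^+)}(u,u')$ for all vertices $u,u'$ of $T^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
A grafted tree $\bt'$, together with its attaching edge, contributes to the weight of $T$ the factor
$$12^{-1-|\bt'|}=\tfrac13\cdot\tfrac12(\P_0+\P_{-1})(T=\bt').$$
The total weight of all possible forests in one corner is therefore $\sum_{j\geq0}3^{-j}=3/2$. This gives (i). It also shows that, for an admissible tree $\bt$ with root label $x$, $k$ zero corners and $m$ positive corners,
$$\P_x(T^+=\bt)=\tfrac12\,12^{-(k+m)/2}\,(3/2)^k.$$
This weight depends only on $k$ and $m$. By Lemma \ref{bij}, each element of $\Q_{k,m}$ comes from exactly $m$ pairs made of an admissible tree rooted at a positive corner and a zero corner of that tree. This proves (iii).

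By (i), each forest contains on average $1/4$ trees with root label $-1$. The root of such a tree is the first vertex with label $-1$ on its ancestral line. Since every generation of $T$ has mean size $1$, the expected number of vertices with the latter property is the probability that the random walk of labels hits $-1$. Hence $\E_x[K]/4\leq1$.

Finally, nothing is grafted in the positive corners of $T^+$. Starting from such a corner, the contours of $T$ and $T^+$ thus agree until they first reach the label $0$. So each edge of $q(T^+)$ is an edge of $Q(T)$, which gives (iv).
\end{proof}

\section{Convergence of the boundary length}\label{sec:length}

We apply the notation of Section \ref{sec:map} to the whole tree $T$. For a vertex $u$ of $T$, let $\pi(u)$ be its last ancestor in $T^+$. Either $\pi(u)=u$, or $\pi(u)$ has label $0$. As $s$ increases, $\pi(u(s))$ follows the contour of $T^+$, and it waits in each zero corner while the corresponding forest is explored. Let $n\Lambda_n(s)$ be the number of zero corners of $T^+$ reached by time $s$, so that $\Lambda_n(\sigma_n)=K/n$. Set
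$$X_n=(W^n,D_n,\Lambda_n,M/n^2),\qquad X=(W,D,\ell,\sigma^\tr).$$

\begin{proposition}\label{conv}
Let $\delta>0$, and let $x_n\geq1$ be integers such that $\kappa_nx_n\to r>0$. The law of $X_n$ under $\P_{x_n}(\cdot\mid\sigma_n\geq\delta)$ converges to the law of $X$ under $\N_r(\cdot\mid\sigma\geq\delta)$.
\end{proposition}

\begin{proof}
We have $\P_x(|T|=N)\sim N^{-3/2}/(2\sqrt\pi)$, and the density of $\sigma$ under $\N_r$ is proportional to $v^{-3/2}$. Hence
\begin{equation}\label{lower}
\P_x(\sigma_n\geq\delta)\geq c_\delta/n
\end{equation}
for some $c_\delta>0$, and the convergence of $(W^n,D_n)$ follows from Theorem \ref{thm:map} by conditioning on $|T|$. By the Skorokhod representation theorem, we may assume that this convergence holds almost surely.

Consider a time $s<\sigma$ as in (P1). If $s\in U$, then for large $n$ the vertex $u(s)$ belongs to $T^+$ and has a positive label. Otherwise, $u(s)\notin T^+$ for large $n$. In that case $\pi(u(s))$ lies between the first ancestor of $u(s)$ with label $0$ and the first one with label $-1$, so that $|\pi(u(s))|/n\to\tau(W_s)$. In particular,
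\begin{equation}\label{indic}
\mathbf{1}_{\{s<\sigma_n,\ L(\pi(u(s)))>0\}}\longrightarrow\mathbf{1}_U(s)\qquad\text{for almost every }s.
\end{equation}
Integrating over $s$ gives $M/n^2\to\sigma^\tr$. Next fix $\ve>0$ and set $h=\lfloor\ve n\rfloor$. By \eqref{moment}, we have $\zeta_t\neq\tau(W_t)+\ve$ for almost every $t$. Dominated convergence then shows that, uniformly in $s$,
\begin{equation}\label{Aconv}
A_n^\ve(s):=\frac nh\int_0^s\dd t\,\mathbf{1}_{\{0<|u(t)|-|\pi(u(t))|\leq h\}}\longrightarrow A^\ve(s).
\end{equation}

It remains to compare $A^\ve_n$ with $\Lambda_n$. We do this under the unconditioned measure $\P_{x_n}$. For $1\leq j\leq K$, let $\xi_j$ be the number of visits of the contour to the generations $0,\ldots,h-1$ of the trees grafted in the $j$-th zero corner. A tree with generation sizes $G_0,G_1,\ldots$ contributes $\sum_{i<h}(G_i+G_{i+1})$ visits, and we have $\E[G_i]=1$ and $\E[G_i^2]=1+2i$. This contribution thus has mean $2h$ and, by Minkowski's inequality, second moment at most $12h^3$. The number of trees in a forest has mean $1/2$ and second moment $1$. By Lemma \ref{cluster}(i), given $T^+$, the variables $\xi_j$ are therefore independent, with mean $h$ and variance at most $12h^3$.

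Let $S_j=\xi_1+\cdots+\xi_j$, with $S_0=S_{-1}=0$. If $\Lambda_n(s)=j/n$, then $S_{j-1}\leq nh\,A^\ve_n(s)\leq S_j$. Hence
$$\sup_{s\geq0}|A^\ve_n(s)-\Lambda_n(s)|\leq\frac1n+\frac1{nh}\max_{j\leq K}|S_j-jh|.$$
Kolmogorov's maximal inequality and Lemma \ref{cluster}(ii) give, for every $\eta>0$,
$$\P_{x_n}\Big(\max_{j\leq K}|S_j-jh|>\eta nh\Big)\leq\frac{12h^3\,\E_{x_n}[K]}{(\eta nh)^2}\leq\frac{48\,\ve}{\eta^2n}.$$
By \eqref{lower}, the same event has probability at most $48\ve/(c_\delta\eta^2)$ given $\{\sigma_n\geq\delta\}$. Let $n\to\infty$ and then $\ve\to0$. From \eqref{Aconv} and \eqref{exitLT}, we conclude that $\sup_s|\Lambda_n(s)-\ell(s)|\to0$ in probability.
\end{proof}

\section{Identification of the Brownian disk}\label{sec:ident}

\subsection{Coupling the snake with a Brownian disk}

Fix $\delta\in(0,1)$, set $J=[\delta,1/\delta]^2$, and consider the events
$$H_n=\{(K/n,M/n^2)\in J\},\qquad H=\{(\z_0,\sigma^\tr)\in J\}.$$
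By Lemma \ref{cluster}(iii), $0<\bP(H_n)<\infty$ for large $n$. By \eqref{density} and \eqref{reroot}, the pair $(\z_0,\sigma^\tr)$ has density $\frac v{2z}\,g(z,v)$ on $(0,\infty)^2$ under $\bN$. Hence $0<\bN(H)<\infty$, and the boundary of $J$ carries no mass. Write $\mathbf{q}_n$ for the rescaled map $q(T^+)^{(n)}$.

\begin{lemma}\label{coupling}
Along a subsequence, the pair $(X_n,\mathbf{q}_n)$ under $\bP(\cdot\mid H_n)$ converges in distribution to a pair $(X,(\D,d,\mu,\beta))$ with the following properties. The variable $X$ is distributed as under $\bN(\cdot\mid H)$. Given $(\z_0,\sigma^\tr)$, the space $(\D,d,\mu,\beta)$ is a Brownian disk with perimeter $\z_0$ and volume $\sigma^\tr$, equipped with its boundary curve.
\end{lemma}

\begin{proof}
By Lemma \ref{cluster}(iii), Theorem \ref{thm:disk} and the compactness of $J$, the sequence $\mathbf{q}_n$ is tight. The rescaled root label $\wh W^n_0$ is at most the diameter of $\mathbf{q}_n$, so it is tight as well.

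We have $H_n\subset\{\sigma_n\geq\delta\}$ and $H\subset\{\sigma\geq\delta\}$, and the masses of these larger events under $\P_x$ and $\N_r$ do not depend on $x$ and $r$. For $R>0$ and a bounded continuous function $\Phi$, Proposition \ref{conv} and bounded convergence give
$$\kappa_n\sum_{1\leq x\leq R/\kappa_n}\E_x\big[\Phi(X_n)\mathbf{1}_{H_n}\,\big|\,\sigma_n\geq\delta\big]\longrightarrow\int_0^R\dd r\,\N_r\big(\Phi(X)\mathbf{1}_H\,\big|\,\sigma\geq\delta\big).$$
For large $R$, we may divide by the same relation for $\Phi=1$. This shows that $X_n$ under $\bP(\cdot\mid H_n,\,\wh W^n_0\leq R)$ converges to $X$ under $\bN(\cdot\mid H,\,\wh W_0\leq R)$. Since $\wh W^n_0$ is tight and $\bN(H)<\infty$, we can let $R\to\infty$. Thus $X_n$ under $\bP(\cdot\mid H_n)$ converges to $X$ under $\bN(\cdot\mid H)$.

The pairs $(X_n,\mathbf{q}_n)$ are therefore tight, and we take a convergent subsequence. Along it, $(K/n,M/n^2)$ converges jointly to $(\z_0,\sigma^\tr)$. Lemma \ref{cluster}(iii) and Theorem \ref{thm:disk}, which applies to every convergent sequence of parameters in $J$, give the conditional law of the limiting space.
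\end{proof}

\subsection{The limit of the contour explorations}

By the Skorokhod representation theorem, we may assume that the convergence in Lemma \ref{coupling} holds almost surely. We fix an outcome for which it holds, together with (P1), (P2), (P3) and the properties of $\D$ recalled in Section \ref{sec:disk}. This subsection is then deterministic. In particular, we are free to extract further subsequences.

\begin{proposition}\label{contour}
There exists a continuous surjection $F:\t^\tr\to\D$ which maps the volume measure of $\t^\tr$ to $\mu$ and satisfies
\begin{align}
&d(F(a),\partial\D)=Z_a&&\text{for }a\in\t^\tr,\label{height}\\
&D(a,b)\leq d(F(a),F(b))\leq\Delta(a,b)&&\text{for }a,b\in\t^+.\label{sandwich}
\end{align}
Here $D$ is the pseudo-metric associated with the untruncated snake $W$.
\end{proposition}

\begin{proof}
Embed the spaces $\mathbf{q}_n$ and $\D$ in one compact space as in Section \ref{sec:disk}, and keep the notation $d$ for its metric. For $s\geq0$, set
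$$f_n(s)=\pi(u(s))\in\mathbf{q}_n,\qquad Y_n(s)=\kappa_nL(f_n(s)),\qquad Y(s)=\wh W_s\,\mathbf{1}_{\{\un W_s>0\}}.$$

\noindent\emph{Step 1: labels.} Let $s_n\to s$. If $\un W_s>0$, then $u(s_n)\in T^+$ for large $n$, and $Y_n(s_n)\to\wh W_s$. If $\un W_s<0$, then $u(s_n)\notin T^+$ for large $n$, and $Y_n(s_n)=0$. If $\un W_s=0$, then $0\leq Y_n(s_n)\leq\kappa_n|L(u(s_n))|\to0$ by (P2). In all cases $Y_n(s_n)\to Y(s)$. It follows that $Y$ is continuous and that $Y_n\to Y$ uniformly.

\smallskip
\noindent\emph{Step 2: equicontinuity.} Let $b_1,\ldots,b_K$ be the vertices at the successive zero corners of $T^+$, and extend this sequence periodically. Set
$$w_n(\eta)=\max\{d(b_i,b_j):|i-j|\leq n\eta+1\}.$$
The boundary loops converge uniformly to the continuous loop $\beta$. By Lemma \ref{bij}(i), this implies $\lim_{\eta\to0}\limsup_nw_n(\eta)=0$. We claim that, for $s\leq t$,
\begin{equation}\label{modulus}
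d(f_n(s),f_n(t))\leq Y_n(s)+Y_n(t)-2\min_{[s,t]}Y_n+2\kappa_n+w_n\big(\Lambda_n(t)-\Lambda_n(s)\big).
\end{equation}
If the minimum is positive, this follows from Lemma \ref{bij}(iii). Suppose that it vanishes. By Lemma \ref{bij}(ii), the vertex $f_n(s)$ is within distance $Y_n(s)$ of $b_i$, where $i=n\Lambda_n(s)$ or $i=n\Lambda_n(s)+1$. The same holds at time $t$, and \eqref{modulus} follows from the triangle inequality.

The functions $Y_n$ and $\Lambda_n$ converge uniformly to the continuous functions $Y$ and $\ell$. So \eqref{modulus} gives
$$\lim_{\eta\to0}\limsup_{n\to\infty}\sup_{|s-t|\leq\eta}d(f_n(s),f_n(t))=0.$$
By the Arzel\`a--Ascoli argument, a subsequence of $f_n$ converges uniformly to a continuous function $f$, which is constant on $[\sigma,\infty)$.

\smallskip
\noindent\emph{Step 3: $f$ factors through the tree.} Suppose that $s<t$, $\zeta_s=\zeta_t$ and $\zeta>\zeta_s$ on $(s,t)$. Let $s_0=(s+t)/2$ and $y\in(\zeta_s,\zeta_{s_0})$. Consider the rescaled times of the first and last visits to the ancestor of $u(s_0)$ at generation $\lfloor ny\rfloor$. The function $f_n$ takes the same value at these two times. Any limit point $(s',t')$ of this pair of times therefore satisfies $f(s')=f(t')$, as well as $s<s'<s_0<t'<t$ and $\zeta_{s'}=\zeta_{t'}=y$. As $y\downarrow\zeta_s$, we have $s'\to s$ and $t'\to t$, so that $f(s)=f(t)$. By (P3), it follows that $f=F\circ p_\zeta$ on $[0,\sigma]$ for a continuous function $F$ on $\t_\zeta$. We restrict $F$ to $\t^\tr$.

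\smallskip
\noindent\emph{Step 4: properties of $F$.} Since $f_n$ visits every vertex of $\mathbf{q}_n$, we have $f([0,\sigma])=\D$. The boundaries converge for the Hausdorff distance, so Lemma \ref{bij}(ii) gives $d(f(s),\partial\D)=Y(s)$. This proves \eqref{height} on $\t^+$, and on $\t^\tr$ by continuity. It also shows that $F(\t^+)=\D\setminus\partial\D$. This set is dense in $\D$, and hence $F(\t^\tr)=\D$.

Move the mass $n^{-2}$ of each edge of $\mathbf{q}_n$ to the positive corner from which this edge was drawn. No mass travels farther than $\kappa_n$, so the resulting measures still converge to $\mu$. They are the images under $f_n$ of Lebesgue measure on $\{s<\sigma_n:Y_n(s)>0\}$. By \eqref{indic}, $\mu$ is the image under $f$ of Lebesgue measure on $U$.

If $s,t\in U$, then $u(s)$ and $u(t)$ belong to $T^+$ for large $n$, and $D_n(s,t)\leq d(f_n(s),f_n(t))$ by Lemma \ref{cluster}(iv). This gives the first inequality in \eqref{sandwich}. Finally, let $a\in\t^+$ and $\check Z(a,b)>0$. An arc realizing $\check Z(a,b)$ is contained in $U$, so $b\in\t^+$ and $Y=\wh W>0$ on this arc. Passing to the limit in Lemma \ref{bij}(iii), we get $d(F(a),F(b))\leq D^\circ(a,b)$. Summing along chains gives the second inequality in \eqref{sandwich}.
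\end{proof}

\begin{proposition}\label{isom}
We have $\Delta(a,b)=d(F(a),F(b))$ for all $a,b\in\t^+$.
\end{proposition}

\begin{proof}
Write $d_F(a,b)=d(F(a),F(b))$. We first show that, for $a,b\in\t^+$,
\begin{equation}\label{local}
d_F(a,b)<Z_a\quad\Longrightarrow\quad\Delta(a,b)=d_F(a,b).
\end{equation}
For all $c,c'\in\t_\zeta$, we have $D^\circ(c,c')\geq Z_c-\check Z(c,c')\geq Z_c-Z_{c'}$. The sum in \eqref{defD} is thus at least $Z_a-\check Z(a_{i-1},a_i)$ for each $i$. So every chain whose sum is less than $Z_a$ is allowed in the definition of $\Delta$. If $d_F(a,b)<Z_a$, then $D(a,b)<Z_a$ by \eqref{sandwich}, and therefore $\Delta(a,b)=D(a,b)$. Using \eqref{sandwich} again, we get \eqref{local}.

Suppose now that $F(a)$ and $F(b)$ are joined by a geodesic which stays at distance at least $\ve>0$ from $\partial\D$. Cut it into pieces of length less than $\ve$, and write the endpoints of these pieces as $F(a_0),\ldots,F(a_k)$, with $a_0=a$ and $a_k=b$. By \eqref{height}, we have $Z_{a_i}\geq\ve$, so \eqref{local} applies to each piece. Hence
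$$\Delta(a,b)\leq\sum_{i=1}^k\Delta(a_{i-1},a_i)=\sum_{i=1}^kd_F(a_{i-1},a_i)=d_F(a,b).$$
Since $F$ maps the volume measure to $\mu$, property (G) shows that this bound holds at $(p_\zeta(s),p_\zeta(t))$ for almost every $(s,t)\in U^2$. As $U$ is open in $[0,\sigma]$, these pairs are dense in $\t^+\times\t^+$. By \eqref{local} and the continuity of $F$, we have $\Delta(a,a')\to0$ when $a'\to a\in\t^+$. The triangle inequality then extends the bound $\Delta\leq d_F$ to all pairs. The reverse bound is part of \eqref{sandwich}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Say that a snake trajectory $\omega$ with minimal label $0$ is \emph{regular} if $\t_\zeta\setminus\partial\t_\zeta$ is dense in $\t_\zeta$, if $\Delta$ extends to a continuous pseudo-metric on $\t_\zeta$, and if this extension satisfies $\Delta(a,\partial\t_\zeta)=Z_a$ for every $a$. In that case, set
$$\bTh(\omega)=(\Theta,\Delta,\bV,\Pi(\partial\t_\zeta))\in\M.$$
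Otherwise, let $\bTh(\omega)$ be a cemetery point added to $\M$. Theorem \ref{main} will follow if we prove that $\bTh(W)$ has law $\F_z$ under $\N^{*,z}_0$.

The mapping $\bTh$ is invariant under re-rooting and commutes with scaling. It is also measurable. Indeed, $\Delta(p_\zeta(\sigma s),p_\zeta(\sigma t))$ is the infimum over $j\geq1$ of the minimal sum along chains of at most $j$ steps with $\check Z\geq1/j$, and this minimum is lower semicontinuous in $\omega$ by compactness. Moreover, $\Delta(p_\zeta(s),p_\zeta(s'))\to0$ as $s'\to s$ whenever $\wh W_s>0$. So regularity and the space $\bTh(\omega)$ can be read from the values at rational $s,t\in[0,1]$.

Consider the coupling of Lemma \ref{coupling}. Recall from Section \ref{sec:snake} that $W$ and $W^\tr$ define the same function $\Delta$ on $\t^+\times\t^+$. By Proposition \ref{isom}, $d_F$ is a continuous pseudo-metric on $\t^\tr$ which extends it. By Proposition \ref{contour}, $F$ induces a measure-preserving isometry from the quotient space onto $\D$. By \eqref{height} and surjectivity, $F$ maps the set of points with label $0$ onto $\partial\D$, and labels are distances from this set. Thus $W^\tr$ is regular and
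$$\bTh(W^\tr)=(\D,d,\mu,\partial\D)\qquad\text{a.s.}$$
It follows that, for all nonnegative measurable functions $\psi$ and $\Phi$,
$$\bN\Big(\mathbf{1}_H\,\psi(\z_0,\sigma^\tr)\,\Phi(\bTh(W^\tr))\Big)=\bN\Big(\mathbf{1}_H\,\psi(\z_0,\sigma^\tr)\,\F_{\z_0,\sigma^\tr}(\Phi)\Big).$$
Letting $\delta\downarrow0$, we may replace $H$ by $\{\z_0>0\}$. Take $\psi(z,v)=2z\varphi(z)/v$, where $\varphi\geq0$ is measurable, and apply \eqref{reroot} to both sides. We obtain
$$\N^*_0\big(\varphi(\z^*_0)\,\Phi(\bTh(W))\big)=\N^*_0\big(\varphi(\z^*_0)\,\F_{\z^*_0,\sigma}(\Phi)\big)=\N^*_0\big(\varphi(\z^*_0)\,\F_{\z^*_0}(\Phi)\big).$$
The last equality holds because, by \eqref{density}, the conditional density of $\sigma$ given $\z^*_0=z$ is the one appearing in \eqref{free}. Hence $\bTh(W)$ has law $\F_z$ under $\N^{*,z}_0$ for almost every $z>0$. The families $\N^{*,z}_0$ and $\F_z$ obey the same scaling relation, so this holds for every $z>0$. \hfill$\square$

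\end{document}
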